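\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.85in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nn}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The minimal five-partition of the disk]{The Minimal Five-Partition of the Disk\\ and Dihedral Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of dividing a disk into five disjoint domains so that the largest of their first Dirichlet eigenvalues is as small as possible. We prove that five equal sectors solve this problem, and that the solution is unique up to rotations and sets of zero capacity. No symmetry, regularity or topological type is imposed on the competing partitions. Five was the last number of cells for which the minimality of equal sectors was undecided. The proof reduces a partition to a family of pairs of closed curves in a tree. These curves cut the disk into sectors of two kinds, and an odd number of such sectors cannot be paired off. As a consequence, $k$ equal sectors form a minimal partition of the disk if and only if $k\le5$.
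\end{abstract}
\maketitle

\section{Introduction and statements of the main results}\label{intro}

For a bounded open set $\Om\subset\R^2$, let $\la_1(\Om)\le\la_2(\Om)\le\cdots$ be the eigenvalues of
\begin{equation}\tag{E}\label{problem}
\left.\begin{aligned}-\Delta u&=\la u&&\text{in }\Om,\\ u&=0&&\text{on }\partial\Om.\end{aligned}\ \right\}
\end{equation}
The first of them is given by
\[
\la_1(\Om)=\inf\Bigg\{\frac{\int_\Om|\nabla u|^2}{\int_\Om u^2}:u\in H^1_0(\Om)\setminus\{0\}\Bigg\}.
\]

\begin{definition}
A $k$-partition of $\Om$ is a family of $k$ pairwise disjoint, nonempty, connected open sets $D_1,\dots,D_k\subset\Om$. Its energy is $\max_i\la_1(D_i)$. The infimum of the energy is denoted by $\mathfrak L_k(\Om)$, and a partition attaining it is called minimal.
\end{definition}

Minimal partitions exist and are regular, by the work of Conti, Terracini and Verzini \cite{CTV} and of Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT}. It is also shown in \cite{HHT} that a bipartite minimal $k$-partition consists of the nodal domains of a $k$-th eigenfunction of \eqref{problem}. Minimal partitions that are not bipartite are much harder to identify. We refer to \cite{BH17} for a survey.

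Let $B$ be the unit disk and let $j_{\mu,n}$ be the $n$-th positive zero of the Bessel function $J_\mu$. The partition of $B$ into $k$ equal sectors has $\mathbb D_k$ symmetry and energy $j_{k/2,1}^2$. By the results of \cite{HHT}, it is minimal for $k=2,4$ and is not minimal for $k\ge6$. For $k=3$, its minimality was known as the Mercedes star conjecture. Conditional results were obtained in \cite{HH,BH13}. Sundqvist \cite{Su} recently proved that conjecture by a radial transplantation to the sphere, where the minimal $3$-partition had been determined in \cite{HHT2}.

For $k=5$, the computations of Bogosel and Bonnaillie-No\"el \cite{BB} single out the equal sectors as well. Berkolaiko, Canzani, Cox and Marzuola \cite[Theorem 6.1]{BCCM} proved that they are minimal among those $5$-partitions whose boundary set contains a curve from the center to $\partial B$. As far as we know, the unrestricted problem has remained open. It has a difficulty that is absent for $k\le4$, because
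\[
j_{2,1}<j_{0,2}<j_{5/2,1}.
\]
Thus the second radial eigenvalue of $B$ lies below the conjectured value of $\mathfrak L_5(B)$. A central disk and the ring around it both have a smaller first eigenvalue than the five sectors. Partitions with a central cell are therefore serious competitors, and they are not covered by \cite{BCCM}.

In this article, we solve the problem without any restriction.

\begin{theorem}[Optimal configuration of five cells]\label{theorem}
We have $\mathfrak L_5(B)=j_{5/2,1}^2$. Moreover, the cells of every minimal $5$-partition of $B$ coincide, up to sets of zero capacity, with five sectors of angle $\frac{2\pi}5$.
\end{theorem}

One step of our proof resembles the sector pairing technique of Chorwadwala and Ghosh \cite{CG}, who continued the work of Chorwadwala and Roy \cite{CR} on obstacles with dihedral symmetry in a disk. They cut the domain into sectors and compare consecutive sectors in pairs. When the order of symmetry is odd, the natural pairing cannot be completed, and their argument turns on a separate estimate for the exceptional pairs. We use no theorem of \cite{CG}. An arbitrary partition has no axes of symmetry. We therefore let the eigenfunctions of its cells determine the sectors, and we reflect the values of these functions instead of the plane. The sectors turn out to be of two kinds, inner and outer. Among five of them, two consecutive ones are of the same kind, and we show that this costs more energy than the second radial mode can supply. A similar estimate excludes a central cell.

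Several ingredients are borrowed. Partitions are described by maps into a tree, as in Caffarelli and Lin \cite{CL}. Our radial coordinate is the angular-energy measure of the sector eigenfunction, which also underlies \cite{Su}. We average along rays by the inductive means studied by Sturm \cite{St}; for Poincar\'e inequalities with values in trees, see also \cite{IN}. The weights of the cells are selected by the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, and one estimate is of Modica--Mortola type \cite{MM}. Apart from elementary functions, the only numerical input is the short list of values in Section \ref{values}.

\subsection*{Application:} Theorem \ref{theorem} completes the list of minimal sector partitions. It also restricts the nodal sets of eigenfunctions in a disk with an arbitrary obstacle.

\begin{theorem}\label{application}
\begin{enumerate}[(i)]
\item For $k\ge2$, the partition of $B$ into $k$ equal sectors is minimal if and only if $k\le5$.
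\item Let $\Om\subset B$ be open and let $B\setminus\Om$ have positive area. Then an eigenfunction of \eqref{problem} with $\la\le j_{5/2,1}^2$ has at most four nodal domains.
\end{enumerate}
\end{theorem}

Section \ref{preliminaries} fixes the coordinates and collects auxiliary facts. In Section \ref{Mainresult}, we carry out the reduction to closed curves, estimate the energy sector by sector, and prove both theorems.

\section{Preliminaries}\label{preliminaries}

Throughout, $\nu=\frac52$, $j=j_{\nu,1}$, $f=J_\nu$ and $\Sone=\R/2\pi\mathbb Z$. We rescale and work in the disk $B_j$ of radius $j$, where the five sectors have energy $1$. For a real or vector valued function $h$ on $\Sone$, we write
\[
E(h)=\int_{\Sone}\big(|h'|^2-\nu^2|h|^2\big)\dd\theta,\qquad \bar h=\frac1{2\pi}\int_{\Sone}h\dd\theta .
\]

\subsection{Parametrization of the disk:} We divide $B_j$ into the \emph{inner layer} $0<r\le2$ and the \emph{outer layer} $2\le r<j$, numbered $\ell=1$ and $\ell=2$. As radial coordinate we use
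\[
\sigma=\int_0^r f(s)^2\frac{{\rm d}s}s\ \text{ in the inner layer},\qquad
\sigma=\int_r^j f(s)^2\frac{{\rm d}s}s\ \text{ in the outer layer}.
\]
In layer $\ell$, the coordinate $\sigma$ ranges over an interval $(0,S_\ell]$, and $\sigma=S_\ell$ is the circle $r=2$. Put
\[
N=S_1+S_2,\qquad M=\frac{S_1S_2}{N},\qquad \rho=\frac{S_1}{S_2}.
\]

Fix $\chi\in C_c^\infty(0,j)$ with $0\le\chi\le1$. For $0\le\eps<1$, consider the continuous quadratic form
\[
Q_\eps(u)=\int_{B_j}\big(|\nabla u|^2-u^2\big)-\eps\int_{B_j}\chi(r)f(r)^2\,\big|\partial_r(u/f)\big|^2
\]
on $H^1_0(B_j)$. The last term will take care of the case of equality in Theorem \ref{theorem}. If $u=fv$ is smooth with compact support in $B_j\setminus\{0\}$, then Bessel's equation and an integration by parts give
\begin{equation}\label{ground}
Q_\eps(u)=\sum_{\ell=1}^2\int_{\Sone}\int_0^{S_\ell}\big(w\,v_\sigma^2+v_\theta^2-\nu^2v^2\big)\dd\sigma\dd\theta,\qquad w=(1-\eps\chi)f^4 .
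\end{equation}

\subsection{Maps into a star:} Let $e_1,\dots,e_5$ be the standard basis of $\R^5$. Let $T$ be the union of the \emph{branches} $T_i=[0,\infty)e_i$, with the path metric $\dist(X,Y)=\sum_i|X_i-Y_i|$. The function $\widehat X_i=X_i-\sum_{l\ne i}X_l$ keeps the $i$-th branch and reflects the others onto the negative half-line. The \emph{mean} of $X,Y\in T$ with masses $m,m'>0$ is the point $b\in T$ with coordinates
\[
b_i=\bigg(\frac{m\widehat X_i+m'\widehat Y_i}{m+m'}\bigg)_+ .
\]
It lies on the geodesic from $X$ to $Y$ and divides it in the ratio $m':m$.

\begin{lemma}\label{twopoint}
Let $X,Y$ be Lipschitz curves in $T$, let $b$ be their mean, and let $z=\dist(X,Y)$. Then
\begin{align*}
m|X|^2+m'|Y|^2&=(m+m')|b|^2+\tfrac{mm'}{m+m'}\,z^2,\\
m|X'|^2+m'|Y'|^2&=(m+m')|b'|^2+\tfrac{mm'}{m+m'}\,(z')^2\quad\text{a.e.}
\end{align*}
\end{lemma}
\begin{proof}
The parameter interval is covered by the finitely many closed sets on which both $X$ and $Y$ lie in a given line $T_i\cup T_l$, $i\ne l$. On such a set, the remaining coordinates of $X,Y,b$ vanish. Moreover, $b_i-b_l$ is the weighted average of the real numbers $X_i-X_l$ and $Y_i-Y_l$, and $z$ is their distance. Lipschitz functions that agree on a set have the same derivative almost everywhere on it. Hence both identities reduce to the corresponding identities for real numbers.
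\end{proof}

\subsection{Values of Bessel functions:}\label{values} For $m=0,1$, let $C_m(r)=Y_m(j)J_m(r)-J_m(j)Y_m(r)$. For a function $G$, write $L(G)=2G'(2)/G(2)$. Recall that
\begin{gather*}
f(r)=\sqrt{\tfrac2{\pi r}}\Big(\big(\tfrac3{r^2}-1\big)\sin r-\tfrac3r\cos r\Big),\\
\int_0^rf(s)^2\frac{{\rm d}s}s=\frac15\Big(\frac2\pi\operatorname{Si}(2r)-2J_{1/2}(r)^2-2J_{3/2}(r)^2-J_{5/2}(r)^2\Big).
\end{gather*}
The values below can be obtained from the power series or from the tables in \cite{AS}. Each is correct to within one unit in the last digit. We have $j=5.76346$ and
\[
\begin{array}{c|rrrr}
r&J_0(r)&J_1(r)&Y_0(r)&Y_1(r)\\\hline
2&0.22389&0.57672&0.51038&-0.10703\\
j&0.08024&-0.31615&-0.32190&-0.10827
\end{array}
\]
as well as
\begin{gather*}
S_1=0.012011,\qquad N=0.14415,\qquad f(2)^2=0.050142,\qquad L(f)=1.8880,\\
L(J_0)=-5.152,\qquad L(C_0)=-3.133,\qquad L(J_1)=-0.2236,\qquad L(C_1)=-3.848 .
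\end{gather*}
Set
\[
\Gamma_m=\frac1{L(f)-L(C_m)}-\frac1{L(f)-L(J_m)}.
\]
We shall need the inequalities $L(f)>L(C_m)$ and
\begin{equation}\label{numbers}
0.09<\rho<0.1,\qquad 0.2195<\frac M{f(2)^2}<0.2197,\qquad \Gamma_0<0.0573,\qquad \Gamma_1<-0.299 .
\end{equation}

\subsection{Auxiliary results:} Let $\Sigma=\{t\in[0,1]^5:\sum_it_i=1\}$. We use the following open form of the lemma of \cite{KKM}.

\begin{proposition}\label{KKM}
If relatively open sets $U_1,\dots,U_5$ cover $\Sigma$ and $U_i\subset\{t_i>0\}$ for every $i$, then they have a common point.
\end{proposition}

Indeed, a subordinate partition of unity is a continuous map $\Sigma\to\Sigma$ that sends each face into itself, and such a map is onto.

\begin{lemma}\label{interval}
Let $I$ be an open interval with $|I|\le\frac{2\pi}5$, divided by a point $\theta_0\in I$ into parts of lengths $l$ and $l'$. For $h\in H^1_0(I)$,
\[
\int_I\big(h'^2-\nu^2h^2\big)\ge\nu(\cot\nu l+\cot\nu l')\,h(\theta_0)^2\ge5\cot\frac{\nu|I|}2\;h(\theta_0)^2\ge0 .
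\]
\end{lemma}
\begin{proof}
Let $I$ start at $0$. Expanding $\int_0^l(h'-\nu h\cot\nu\theta)^2\ge0$ gives $\int_0^l(h'^2-\nu^2h^2)\ge\nu\cot(\nu l)\,h(l)^2$. The other part is treated in the same way. Finally,
\[
\cot a+\cot a'=\frac{\sin(a+a')}{\sin a\sin a'}\ge2\cot\frac{a+a'}2\qquad(a,a'>0,\ a+a'\le\pi).\qedhere
\]
\end{proof}

The next result, from \cite{HHT}, is needed only for Theorem \ref{application}.

\begin{proposition}\label{bipartite}
Let $\Om$ be a disk or a circular sector. All cells of a minimal $k$-partition of $\Om$ have the same first eigenvalue. If the cells can be colored with two colors so that neighbors have different colors, then this eigenvalue is $\la_k(\Om)$.
\end{proposition}

\section{Main results}\label{Mainresult}

\subsection{Reduction to two closed curves} We begin with a radial inequality on each layer. Put
\[
\omega_m=\nu^2-m^2\quad(m=0,1),\qquad k_0=5.79,\qquad k_1=8 .
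\]

\begin{lemma}\label{radial}
For every sufficiently small $\eps\ge0$, there are constants $\kappa_{\ell,m}>0$, where $\ell=1,2$ and $m=0,1$, such that
\begin{equation}\label{radial1}
\int_0^{S_\ell}\big(w\,\xi'^2-\omega_m\xi^2\big)\frac{{\rm d}\sigma}{\sigma^2}\ge\kappa_{\ell,m}\frac{\xi(S_\ell)^2}{S_\ell^2}
\end{equation}
for all Lipschitz functions $\xi$ vanishing near $0$, and
\begin{equation}\label{radial2}
M\Big(\frac1{\kappa_{1,m}}+\frac1{\kappa_{2,m}}\Big)<\frac1{k_m}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\Xi$ is a positive solution on $(0,S_\ell]$ of
\begin{equation}\label{jacobi}
(\sigma^{-2}w\,\Xi')'+\omega_m\sigma^{-2}\,\Xi=0 .
\end{equation}
Expanding $\int\sigma^{-2}w(\xi'-\xi\,\Xi'/\Xi)^2\ge0$, we obtain \eqref{radial1} with $\kappa_{\ell,m}=(w\,\Xi'/\Xi)(S_\ell)$.

First let $\eps=0$. Put $\psi=J_m/f$ in the inner layer and $\psi=\pm C_m/f$ in the outer layer, with the sign chosen so that $\psi>0$ near $\sigma=0$. By Bessel's equation, $(w\psi')'=-\omega_m\psi$. Up to sign, $w\psi'$ is $r$ times the Wronskian of $f$ with $J_m$ or $C_m$, so it tends to $0$ as $\sigma\to0$. Hence
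\[
w\psi'=-\omega_m\Psi,\qquad\text{where }\Psi(\sigma)=\int_0^\sigma\psi .
\]
At $r=2$, we have
\begin{equation}\label{logder}
\frac{w\psi'}{\psi}=
\begin{cases}-f(2)^2\big(L(f)-L(J_m)\big)&\text{if }\ell=1,\\ \phantom{-}f(2)^2\big(L(f)-L(C_m)\big)&\text{if }\ell=2.\end{cases}
\end{equation}

We claim that $\Psi>0$ on $(0,S_\ell]$. For $\ell=1$, this holds because $J_m>0$ on $(0,2]$. Let $\ell=2$. The function $h=\sqrt r\,C_m$ solves $h''+\big(1+(\frac14-m^2)r^{-2}\big)h=0$. By Sturm comparison, its zeros in $[2,j]$ are more than $3$ apart. One of them is $j$, so $\psi$ changes sign at most once. By \eqref{logder}, $\psi(S_2)$ and $\Psi(S_2)$ have opposite signs. This is possible only if $\psi$ does change sign and $\Psi(S_2)>0$. Since $\Psi$ first increases and then decreases, the claim follows.

Consequently $\psi$ is strictly decreasing, and $\Xi=\Psi-\sigma\psi$ is positive. Since $w\,\Xi'=\omega_m\sigma\Psi$, the function $\Xi$ solves \eqref{jacobi}. The resulting constant is positive and satisfies
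\[
\frac1{\kappa_{\ell,m}}=\frac1{\omega_mS_\ell}+\frac{\psi}{w\psi'}(S_\ell).
\]
By \eqref{logder}, the left side of \eqref{radial2} equals $1/\omega_m+M\Gamma_m/f(2)^2$. By \eqref{numbers}, this is less than
\begin{align*}
\tfrac4{25}+0.2197\cdot0.0573&<0.1726<1/k_0&&\text{for }m=0,\\
\tfrac4{21}-0.2195\cdot0.299&<0.1249<1/k_1&&\text{for }m=1.
\end{align*}

For $\eps>0$, equation \eqref{jacobi} is unchanged in a fixed neighborhood of $\sigma=0$. Take the solution that agrees with $\Xi$ there. By continuous dependence, it stays positive for small $\eps$, and the corresponding constants converge to the ones above as $\eps\to0$.
\end{proof}

From now on, $\eps>0$ is as in Lemma \ref{radial}. Let $u_1,\dots,u_5$ be nonnegative smooth functions with pairwise disjoint compact supports in $B_j\setminus\{0\}$. For $t\in\Sigma$, the map
\[
v^t=\frac1f\sum_{i=1}^5t_iu_i\,e_i
\]
takes values in $T$. We often omit the superscript $t$. The next lemma replaces $v^t$, on each layer, by a single closed curve.

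\begin{lemma}\label{layer}
For each layer $\ell$, there is a Lipschitz map $\Sigma\times\Sone\to T$, $(t,\theta)\mapsto X^t(\theta)$, such that $X_i^t\equiv0$ whenever $t_i=0$, and
\[
\int_{\Sone}\int_0^{S_\ell}\big(w|v_\sigma|^2+|v_\theta|^2-\nu^2|v|^2\big)\ge S_\ell E(X)+2\pi\kappa_{\ell,0}\,\bar\delta^{\,2}+\kappa_{\ell,1}\int_{\Sone}(\delta-\bar\delta)^2
\]
for every $t$. Here $\delta(\theta)=\dist\big(X(\theta),v(S_\ell,\theta)\big)$.
\end{lemma}
\begin{proof}
Let $L$ be a large integer, $h=S_\ell/L$, and $v^{(n)}=v(nh,\cdot)$ for $1\le n\le L$. Set $X^{(1)}=v^{(1)}$. For $n\ge2$, let $X^{(n)}$ be the mean of $X^{(n-1)}$ and $v^{(n)}$ with masses $n-1$ and $1$. Then
\begin{equation}\label{zeta}
\zeta^{(n)}:=\dist(X^{(n)},v^{(n)})=\frac{n-1}n\dist(X^{(n-1)},v^{(n)}),\qquad \zeta^{(1)}=0.
\end{equation}
Summing the identities of Lemma \ref{twopoint} over $n$, we get
\begin{equation}\label{telescoping}
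h\sum_{n=1}^LE(v^{(n)})=S_\ell\,E(X^{(L)})+h\sum_{n=2}^L\frac n{n-1}E(\zeta^{(n)}).
\end{equation}
Let $\xi_L$ be piecewise linear in $\sigma$, with value $nh\zeta^{(n)}$ at $\sigma=nh$ and value $0$ at $\sigma=0$. By \eqref{zeta} and the triangle inequality,
\begin{equation}\label{increments}
\big|nh\zeta^{(n)}-(n-1)h\zeta^{(n-1)}\big|\le(n-1)h\dist(v^{(n)},v^{(n-1)})\le\int_{(n-1)h}^{nh}\sigma|v_\sigma|\dd\sigma .
\end{equation}

By Lemma \ref{twopoint}, the speed of a mean does not exceed the larger of the two speeds. Hence the maps $X^{(n)}$ and $\zeta^{(n)}$ are Lipschitz in $(t,\theta)$, uniformly in $n$ and $L$. By \eqref{increments}, the functions $\xi_L$ are then uniformly Lipschitz in $(t,\sigma,\theta)$. They also vanish in a fixed neighborhood of $\sigma=0$. Along a subsequence, $X^{(L)}\to X$ and $\xi_L\to\xi$ uniformly in all variables. We have $\xi(S_\ell,\cdot)=S_\ell\delta$, and $X^t_i\equiv0$ if $t_i=0$.

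Passing to the limit in \eqref{increments} gives $|\xi_\sigma|\le\sigma|v_\sigma|$. In \eqref{telescoping}, the left side is a Riemann sum of a continuous function. On the right side, the $L^2$ terms converge and the derivative terms are lower semicontinuous. Therefore
\[
\int_{\Sone}\int_0^{S_\ell}\big(w|v_\sigma|^2+|v_\theta|^2-\nu^2|v|^2\big)\ge S_\ell E(X)+\int_{\Sone}\int_0^{S_\ell}\frac{w\,\xi_\sigma^2+\xi_\theta^2-\nu^2\xi^2}{\sigma^2}.
\]
Write the real function $\xi$ as $\bar\xi(\sigma)+(\xi-\bar\xi)$, and use Wirtinger's inequality $\int\xi_\theta^2\dd\theta\ge\int(\xi-\bar\xi)^2\dd\theta$. The assertion follows from \eqref{radial1}, applied with $m=0$ to $\bar\xi$ and with $m=1$ to $\xi(\cdot,\theta)-\bar\xi$.
\end{proof}

Let $x^t$ and $y^t$ be the curves given by Lemma \ref{layer} for the inner and the outer layer, respectively. Let $b^t$ be their mean with masses $S_1,S_2$, and let $z^t=\dist(x^t,y^t)$. Note that
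\begin{equation}\label{ratio}
\frac NM|b|^2=\frac{z^2}\rho\ \text{ at a zero of }x,\qquad \frac NM|b|^2=\rho z^2\ \text{ at a zero of }y .
\end{equation}

\begin{proposition}\label{reduction}
For every $t\in\Sigma$, there is a continuous function $g\ge z$ on $\Sone$ such that
\[
\frac1M\sum_{i=1}^5t_i^2Q_\eps(u_i)\ge\frac NME(b)+E(z)+k_1\int_{\Sone}g^2-2\pi(k_1-k_0)\,\bar g^{\,2}.
\]
\end{proposition}
\begin{proof}
Let $g$ be the sum of the two functions $\delta$ in Lemma \ref{layer}. The triangle inequality gives $g\ge z$. Add the two inequalities of that lemma and use \eqref{ground}. By Lemma \ref{twopoint},
\[
S_1E(x)+S_2E(y)=NE(b)+ME(z).
\]
By \eqref{radial2} and the Cauchy--Schwarz inequality, $\kappa_{1,m}a^2+\kappa_{2,m}a'^2\ge Mk_m(a+a')^2$ for all real $a,a'$. Hence the remaining terms are at least $2\pi Mk_0\bar g^{\,2}+Mk_1\int(g-\bar g)^2$.
\end{proof}

\subsection{Estimates on the sectors} Put $\beta=\frac7{32}$ and
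\[
V(s)=\tfrac74(1-s)^2-8(\beta-s)_+^2\qquad(s\ge0).
\]
This function will arise when $g$ is eliminated from Proposition \ref{reduction}.

\begin{lemma}\label{well}
We have $V\ge0$. If $z\ge0$ is Lipschitz on $[-l',l]$, where $l,l'\ge0$, then
\[
\int_{-l'}^l\big(z'^2+V(z)\big)\ge1.299\,(\tanh l+\tanh l')\,(1-z(0))_+^2 .
\]
\end{lemma}
\begin{proof}
On $[0,\beta]$, we have $V(s)=\frac{25}4(\beta-s^2)$. It follows that $V(s)/(1-s)^2$ is nondecreasing on $[0,1)$, with values between $\frac{175}{128}$ and $\frac74$. Let $A(s)=2\int_s^1\sqrt V$ for $s\le1$, and $A(s)=0$ for $s\ge1$. For $s<1$, the quotient $A(s)/(1-s)^2$ is the average of $\sqrt{V(\tau)}/(1-\tau)$ over $(s,1)$ with the weight $1-\tau$. So it is nondecreasing and at most $\frac{\sqrt7}2<\frac{175}{128}$. Also,
\[
A(0)=\tfrac{\sqrt7}2(1-\beta)^2+\tfrac52\beta\Big(\sqrt{\beta(1-\beta)}+\arcsin\sqrt\beta\Big)>1.299 .
\]
Thus $1.299\,(1-s)_+^2\le A(s)\le V(s)$. With $H(\theta)=\tanh(l-\theta)$, we find on $[0,l]$ that
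\[
-\big(HA(z)\big)'\le(1-H^2)V(z)+2H\sqrt{V(z)}\,|z'|\le V(z)+z'^2 .
\]
We integrate over $[0,l]$ and argue in the same way on $[-l',0]$.
\end{proof}

For $i=1,\dots,5$, let $O_i$ be the set of $t\in\Sigma$ with at least one of the following properties:
\begin{description}
\item[L1] $b_i^t>0$ on some closed interval of length $\frac{2\pi}5$;
\item[L2] the set $\{b_i^t>0\}\subset\Sone$ has measure greater than $\frac{2\pi}3$.
\end{description}
Each $O_i$ is relatively open and is contained in $\{t_i>0\}$. The sets $\{b_i^t>0\}$ are pairwise disjoint, so
\begin{equation}\label{empty}
O_1\cap\dots\cap O_5=\emptyset .
\end{equation}
Let $K$ be the compact set $\Sigma\setminus(O_1\cup\dots\cup O_5)$.

If $b^t$ has a zero, we call the components of $\{b^t\ne0\}$ the \emph{arcs} of $t$. They are the angular intervals of our sectors. On each arc, $b^t$ lies in a single branch $T_i$, and $i$ is called the \emph{label} of the arc. If $t\in K$, then $b^t$ has a zero, every arc has length at most $\frac{2\pi}5$, and the arcs with a given label have total length at most $\frac{2\pi}3$.

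Until the end of the proof of Proposition \ref{nofive}, we assume that
\begin{equation}\label{negative}
Q_\eps(u_i)<0\qquad\text{for }i=1,\dots,5 .
\end{equation}

\begin{proposition}\label{excluded}
For $t\in K$, none of the following can occur.
\begin{enumerate}[(i)]
\item $x(\theta)=y(\theta)$ for some $\theta$.
\item An arc of length at most $\frac{2\pi}{15}$ contains a zero of $x$.
\item Two distinct arcs with the same label both contain zeros of $x$.
\item Two distinct arcs have total length at most $\frac{2\pi}5$, one of them contains a zero of $x$, and the other contains a zero of $x$ or of $y$.
\item Three distinct arcs of total length at most $\frac{2\pi}{15}$, or four distinct arcs of total length at most $\frac{2\pi}5$, each contain a zero of $y$, and these zeros are at mutual distances at least $\frac{2\pi}5$.
\end{enumerate}
\end{proposition}
\begin{proof}
The number $E(b)$ is the sum of the contributions of the arcs, and each contribution is nonnegative by Lemma \ref{interval}. By \eqref{negative}, the right side in Proposition \ref{reduction} is negative. In particular, $g\not\equiv0$. After multiplying $x,y,b,z,g$ by a common positive constant, we may assume that $(k_1-k_0)\bar g=\frac74$. Then
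\[
-2\pi(k_1-k_0)\bar g^{\,2}=-\frac72\int_{\Sone}g+\frac{2\pi}{2.21}\Big(\frac74\Big)^2 .
\]
Since $g\ge z$,
\[
8g^2-\tfrac72g-\nu^2z^2\ge8z^2-\tfrac72z-8(\beta-z)_+^2-\nu^2z^2=V(z)-\tfrac74 .
\]
Therefore
\begin{equation}\label{budget}
\F:=\frac NME(b)+\int_{\Sone}\big(z'^2+V(z)\big)<2\pi\Big(\frac74-\frac{(7/4)^2}{2.21}\Big)<2.29 .
\end{equation}
We show that each of (i)--(v) implies $\F>2.3$. We shall use the inequality
\begin{equation}\label{series}
as^2+a'(1-s)_+^2\ge(1/a+1/a')^{-1}\qquad(a,a'>0,\ s\ge0),
\end{equation}
and the case $l=l'=\pi$ of Lemma \ref{well}, which gives
\begin{equation}\label{onepoint}
\int_{\Sone}\big(z'^2+V(z)\big)\ge2.58\,(1-z(\theta))_+^2\qquad\text{for every }\theta .
\end{equation}

\smallskip
$(i)$ Here $z(\theta)=0$, so $\F\ge2.58$ by \eqref{onepoint}.

\smallskip
$(ii)$, $(iii)$ By Lemma \ref{interval}, \eqref{ratio} and \eqref{numbers}, an arc $I$ containing a zero $\theta$ of $x$ contributes at least $50\cot(\nu|I|/2)\,z(\theta)^2$ to $\frac NME(b)$. In case (ii), the coefficient is at least $50\cot\frac\pi6>26$. In case (iii), the two arcs have total length at most $\frac{2\pi}3$. By the convexity of $\cot$ on $(0,\frac\pi2]$, the two coefficients add up to at least $100\cot\frac{5\pi}{12}>26$. Apply \eqref{onepoint} at the zero under consideration where $z$ is smallest. By \eqref{series},
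\[
\F\ge(1/26+1/2.58)^{-1}>2.34 .
\]

\smallskip
$(iv)$ Denote the two zeros by $\theta_1,\theta_2$, numbered so that $z_1:=z(\theta_1)\le z_2:=z(\theta_2)$. After an isometry of $\Sone$, we have $\theta_1=0$ and $0<\theta_2\le\pi$. Put $d=\min\{\theta_2,0.4\}$.

The point $\theta_n$ divides its arc into two parts. Let $a_n/\nu$ be the length of the part inside $[0,\theta_2]$, and let $a_n'/\nu$ be the length of the other part. Then $a_1+a_2\le\nu\theta_2$ and $a_1+a_1'+a_2+a_2'\le\pi$. We claim that
\begin{equation}\label{ptolemy}
(\cot a_1+\cot a_1')(\cot a_2+\cot a_2')\ge\frac4{\sin^2(a_1+a_2)}\ge\frac4{\nu^2d^2}.
\end{equation}
Increasing $a_2'$ decreases the left side, so we may suppose that the four numbers add up to $\pi$. The left side then equals $\sin^2(a_1+a_1')/(\sin a_1\sin a_1'\sin a_2\sin a_2')$. The first inequality follows from the identity
\[
\sin(a_1+a_1')\sin(a_1+a_2)=\sin a_1\sin a_2'+\sin a_1'\sin a_2
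\]
and the inequality of arithmetic and geometric means. The second holds because $\sin(a_1+a_2)\le\min\{\nu\theta_2,1\}=\nu d$.

The product of the two factors supplied by \eqref{ratio} is $1$ or $\rho^{-2}$, and so is at least $1$. Hence Lemma \ref{interval} and \eqref{ptolemy} give
\[
\frac NME(b)\ge\frac{4z_1z_2}d .
\]
If $z_2\ge0.9d$, then \eqref{onepoint} yields $\F\ge3.6z_1+2.58(1-z_1)_+^2>2.34$.

Now let $z_2\le0.9d$. Apply Lemma \ref{well} on $[0.2-\pi,d]$ at the point $\theta_1$, and on $[d,\pi+0.2]$ at the point $\theta_2$. The function $\tanh$ is subadditive on $[0,\infty)$, and
\[
1.299\tanh(\pi-0.2)>1.29,\qquad 1.299\tanh d>1.23d .
\]
Thus
\[
\F\ge\Phi(z_1,z_2):=(1.29+1.23d)(1-z_1)^2+1.29(1-z_2)^2+\frac{4z_1z_2}d .
\]
The Hessian of $\Phi$ is indefinite. So its minimum over the triangle $0\le z_1\le z_2\le0.9d$ is attained on a side. On the side $z_1=0$,
\[
\Phi\ge1.29+1.23d+1.29(1-0.9d)^2>2.31,
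\]
because the middle expression decreases in $d\in(0,0.4]$. On the side $z_2=0.9d$, the function $\Phi$ increases with $z_1$, since $2(1.29+1.23d)<3.6$. Hence the same bound holds there. On the side $z_1=z_2$, inequality \eqref{series} and convexity in $d$ give
\[
\frac1\Phi\le\frac d4+\frac1{2.58+1.23d}\le\max\Big\{\frac1{2.58},\ 0.1+\frac1{3.072}\Big\}<0.426 .
\]
In all cases, $\F>2.3$.

\smallskip
$(v)$ Let $I_n$ be the arcs, let $\theta_n\in I_n$ be the zeros of $y$, and put $\phi_n=\nu|I_n|/2$. By Lemma \ref{interval}, \eqref{ratio} and \eqref{numbers}, $I_n$ contributes at least $0.45\cot\phi_n\,z(\theta_n)^2$ to $\frac NME(b)$. The intervals $|\theta-\theta_n|<\frac\pi5$ are disjoint. By Lemma \ref{well}, each contributes at least $1.44(1-z(\theta_n))_+^2$ to the integral in \eqref{budget}. Hence \eqref{series} gives
\[
\F\ge\sum_nG(\phi_n),\qquad G(\phi)=\frac1{0.7+2.25\tan\phi}.
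\]
The function $G$ is decreasing. It is convex on $[0,\frac\pi3]$, because $G''$ has the sign of $2.25-0.7\tan\phi$.

For three arcs, $\sum\phi_n\le\frac\pi6$, and so $\F\ge3G(\frac\pi{18})>2.7$. For four arcs, $\sum\phi_n\le\frac\pi2$. If some $\phi_n\ge\frac\pi3$, the preceding case applies to the other three arcs. Otherwise, $\F\ge4G(\frac\pi8)>2.4$.
\end{proof}

\subsection{Pairing of the sectors} Let $t\in\Sigma$ be such that $b^t$ has a zero and $x^t(\theta)\ne y^t(\theta)$ for all $\theta$. By Proposition \ref{excluded}-(i), this includes every $t\in K$.

At a zero $\theta$ of $b$, the points $x(\theta)$ and $y(\theta)$ are nonzero and lie on different branches. We denote the indices of these branches by $p(\theta)$ and $q(\theta)$, respectively. The functions $p$ and $q$ are locally constant on the compact set $\{b=0\}$.

On an arc with label $i$, at least one of $x_i,y_i$ is positive at each point. Since $x\ne y$, the difference $x_i-y_i$ does not vanish there. We call the arc \emph{inner} if $x_i>y_i$ and \emph{outer} if $y_i>x_i$. The following properties hold.
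\begin{description}
\item[P1] At both ends of an inner arc, $p$ equals the label of the arc. At both ends of an outer arc, $q$ equals the label of the arc.
\item[P2] If $p$ takes different values at the two ends of an arc, then the arc is outer and contains a zero of $x$. If $q$ does, then the arc is inner and contains a zero of $y$.
\item[P3] If $p$ takes different values at two zeros $\theta<\theta'$ of $b$, then it takes different values at the ends of some arc contained in $[\theta,\theta']$. The same is true of $q$.
\end{description}
Here P1 follows from continuity. P2 follows from P1, because a curve in $T$ can change its branch only by passing through $0$. For P3, take the arc that starts at the last zero in $[\theta,\theta']$ at which $p$ has the value $p(\theta)$.

We call an arc \emph{switching} if $p$ takes different values at its ends. Let $\Nn(t)$ be the set of labels of switching arcs, with $\Nn(t)=\emptyset$ if $b^t$ has no zero. For $t\in K$, define
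\[
\iota(t)=\begin{cases}\min\Nn(t)&\text{if }\Nn(t)\ne\emptyset,\\ \text{the value of }p&\text{if }\Nn(t)=\emptyset.\end{cases}
\]
In the second case, $p$ is constant by P3. This case corresponds to a central cell. In both cases, $t_{\iota(t)}>0$ by Lemma \ref{layer}.

\begin{lemma}\label{stable}
Let $t^n\in\Sigma$ converge to $t\in K$. For large $n$, the curves $x^{t^n}$ and $y^{t^n}$ differ at every $\theta$, and $\Nn(t^n)=\Nn(t)$. If $\Nn(t)=\emptyset$, then also $p=\iota(t)$ at all zeros of $b^{t^n}$ for large $n$. In particular, $\iota$ is locally constant on $K$.
\end{lemma}
\begin{proof}
The curves converge uniformly, so the first assertion follows from Proposition \ref{excluded}-(i). If zeros of $b^{t^n}$ converge, then their limit is a zero of $b^t$, and the values of $p$ eventually agree. By compactness, this proves the assertion about $p$.

Consider arcs $I^n$ of $t^n$ with a fixed label $i$, lifted to $\R$. Along a subsequence, their closures converge to an interval $[\theta,\theta']$. Its ends are zeros of $b^t$, and $b^t\in T_i$ throughout it. Thus all arcs of $t$ in $[\theta,\theta']$ have label $i$. By P2 and Proposition \ref{excluded}-(iii), at most one of them is switching. By P3, $p(\theta)\ne p(\theta')$ if and only if there is one. Hence, for large $n$ in the subsequence,
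\begin{equation}\label{iff}
I^n\text{ is switching}\iff[\theta,\theta']\text{ contains a switching arc of }t .
\end{equation}
It follows that a label belonging to $\Nn(t^n)$ for infinitely many $n$ belongs to $\Nn(t)$.

Conversely, let $I$ be a switching arc of $t$ with label $i$. By P3, the complement of $I$ contains another switching arc. Its label is different, by Proposition \ref{excluded}-(iii). So, for large $n$, the curve $b^{t^n}$ takes nonzero values on two branches, and therefore has a zero. Let $I^n$ be the arc of $t^n$ containing the midpoint of $I$. It has label $i$, and every limit interval $[\theta,\theta']$ contains $I$. By \eqref{iff}, $i\in\Nn(t^n)$ for all large $n$.
\end{proof}

The next lemma is where the number of cells has to be odd.

\begin{lemma}\label{pairing}
Every $t\in K$ has a neighborhood that does not meet $\bigcap_{i\ne\iota(t)}O_i$.
\end{lemma}
\begin{proof}
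Write $\iota=\iota(t)$, and suppose that $t^n\to t$ with $t^n\in O_i$ for all $i\ne\iota$. Let $n$ be large. Since $b^{t^n}$ takes nonzero values on four branches, it has a zero. Call an arc \emph{long} if its length exceeds $\frac{2\pi}5$. As $2\cdot\frac{2\pi}3+2\cdot\frac{2\pi}5>2\pi$, at most one of the four labels $i\ne\iota$ fails L1. So there are two possibilities.
\begin{enumerate}[(a)]
\item Each label $i\ne\iota$ has a long arc. Choosing one for each label, we obtain four arcs whose complement has measure less than $\frac{2\pi}5$.
\item Three of these labels have long arcs, and the fourth satisfies L2. Then the arcs with label $\iota$ have total length less than $2\pi-\frac{6\pi}5-\frac{2\pi}3=\frac{2\pi}{15}$.
\end{enumerate}
We show that one of the configurations (ii), (iv), (v) of Proposition \ref{excluded} occurs for $t^n$.

\smallskip
\noindent\underline{\bf Case 1: $\Nn(t)=\emptyset$.} By Lemma \ref{stable}, $p=\iota$ at all zeros of $b^{t^n}$. By P1, every inner arc has label $\iota$. Hence the four long arcs in (a), or the three in (b), are outer, and they have distinct labels. By P1--P3, each gap between two consecutive ones contains an inner arc with a zero of $y$. These inner arcs have label $\iota$. Any two of the zeros are separated by a long arc in both directions around the circle. This is configuration (v).

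\smallskip
\noindent\underline{\bf Case 2: $\Nn(t)\ne\emptyset$.} By Lemma \ref{stable}, $t^n$ has a switching arc $I_0$ with label $\iota$. It contains a zero of $x$. Under (b), this is configuration (ii).

Under (a), the arc $I_0$ and the four long arcs are five arcs with distinct labels. Inner and outer arcs cannot alternate around a cycle of length five. So two consecutive ones among them are of the same kind. By P1--P3, the gap between these two contains a further arc $I_1$ with a zero of $x$ or of $y$. Both $I_0$ and $I_1$ lie outside the four long arcs, so $|I_0|+|I_1|<\frac{2\pi}5$. This is configuration (iv).

\smallskip
Pass to a subsequence along which the same configuration occurs, with the same number of arcs and the same kinds of zeros, and along which these zeros converge. Each limit point is a zero of $x^t$ or of $y^t$, respectively. Since $x^t\ne y^t$ there, \eqref{ratio} shows that the limit point lies in an arc of $t$. Every compact subinterval of this arc lies in the corresponding arc of $t^n$ for large $n$. Hence the arcs of $t$ obtained in this way are distinct and obey the same bounds on their lengths. The configuration therefore occurs for $t$, contrary to Proposition \ref{excluded}.
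\end{proof}

\begin{proposition}\label{nofive}
Let $\eps>0$ be as in Lemma \ref{radial}. There are no five nonnegative smooth functions with pairwise disjoint compact supports in $B_j\setminus\{0\}$ that satisfy \eqref{negative}.
\end{proposition}
\begin{proof}
Suppose that there are. By Lemma \ref{stable}, the sets $K_i=\iota^{-1}(i)$ are compact. They are pairwise disjoint, and $K_i\subset\{t_i>0\}$. By Lemma \ref{pairing}, they have pairwise disjoint relatively open neighborhoods $W_i\subset\{t_i>0\}$ such that
\begin{equation}\label{Wi}
W_i\cap\bigcap_{l\ne i}O_l=\emptyset .
\end{equation}
The sets $U_i=O_i\cup W_i$ cover $\Sigma$. By Proposition \ref{KKM}, they have a common point. This point lies in at most one of the sets $W_i$. If it lies in none, we contradict \eqref{empty}. If it lies in one, we contradict \eqref{Wi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
Five equal sectors of $B_j$ have energy $1$. Let $D_1,\dots,D_5$ be any partition of $B_j$ with energy at most $1$. It suffices to show that it agrees with five equal sectors up to sets of zero capacity. Let $u_i$ be the positive first eigenfunction of $D_i$, extended by zero. Then $Q_0(u_i)\le0$.

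Suppose first that none of the functions $\partial_r(u_i/f)$ vanishes identically. We can choose $\chi$ so that $Q_\eps(u_i)<0$ for all $i$ and all $\eps>0$. Fix $\eps$ as in Lemma \ref{radial}. A point has zero capacity, so $u_i$ is a limit in $H^1_0$ of nonnegative functions in $C_c^\infty(D_i\setminus\{0\})$. Sufficiently close approximations satisfy \eqref{negative}, which contradicts Proposition \ref{nofive}.

Hence, after renumbering, $u_1=f(r)a(\theta)$ with $0\le a\in H^1(\Sone)$. The set $D_1$ agrees up to a null set with $\{re^{{\rm i}\theta}\in B_j:a(\theta)>0\}$. By continuity, $a>0$ on $D_1\setminus\{0\}$. Since $D_1\setminus\{0\}$ is connected and the other cells are nonempty, $\{a>0\}$ is a single proper open interval of $\Sone$. Since $NE(a)=Q_0(u_1)\le0$, this interval has length at least $\frac{2\pi}5$. The other cells are open, so after a rotation they lie in
\[
\Om'=\big\{0<r<j,\ 0<\theta<\tfrac{8\pi}5\big\}.
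\]

The eigenvalues of $\Om'$ are $(j_{5l/8,n}/j)^2$ with $l,n\ge1$. Those with $n\ge2$ exceed $1$, because $j_{5l/8,2}>j_{1/2,2}=2\pi>j$. Therefore $\la_4(\Om')=1$. This eigenvalue is simple, with eigenfunction $f(r)\sin\nu\theta$.

Some nontrivial linear combination of $u_2,\dots,u_5$ is orthogonal to the first three eigenfunctions of $\Om'$. Its Rayleigh quotient is at most $1$, so it is a nonzero multiple of $f(r)\sin\nu\theta$. This function vanishes on no open set, so all four coefficients are nonzero. Each of $D_2,\dots,D_5$ is connected and is therefore contained in one of the four nodal sectors. Together they cover $\Om'$ up to a null set. Thus there is exactly one cell in each nodal sector, and its eigenfunction is the first eigenfunction of that sector. It follows that $\{a>0\}$ has length exactly $\frac{2\pi}5$, so $u_1$ is the first eigenfunction of the fifth sector.

Finally, the quasi-continuous representative of $u_i\in H^1_0(D_i)$ vanishes outside $D_i$, except on a set of zero capacity. It is positive throughout the corresponding sector. Hence $D_i$ and that sector differ by a set of zero capacity.
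\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item For the eigenfunctions of the five sectors, $v^t$ is constant along rays. Then $x=y$, and nothing is lost in the reduction to curves. The rounded constants are used only for the comparison in \eqref{budget}, which is why they lead to an exact result.
\item The circle $r=2$ has no special meaning. It was chosen so that all the estimates in Proposition \ref{excluded} hold at the same time.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{application}]
$(i)$ The cases $k=2,4$ are in \cite{HHT}, the case $k=3$ is in \cite{Su}, and the case $k=5$ is Theorem \ref{theorem}. For completeness, we recall how Proposition \ref{bipartite} excludes $k\ge6$. For $k=6$, the sectors form a bipartite partition, while $\la_6(B)=j_{0,2}^2<j_{3,1}^2$.

Let $k\ge7$, and suppose that the sectors are minimal. Then $k-1$ consecutive ones form a minimal partition of the sector $\Om'$ that they fill. Otherwise, improving them would give a minimal partition of $B$ with unequal eigenvalues. This partition of $\Om'$ is bipartite, so $\la_{k-1}(\Om')=j_{k/2,1}^2$. Put $\mu=\frac k{2k-2}\le\frac7{12}$. The numbers $j_{l\mu,1}^2$, $1\le l\le k-2$, and $j_{\mu,2}^2$ are $k-1$ eigenvalues of $\Om'$. All of them are smaller than $j_{k/2,1}^2$, since $j_{7/12,2}<6.5<j_{7/2,1}$. This is a contradiction.

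$(ii)$ Every nodal domain has first eigenvalue $\la$. By Theorem \ref{theorem}, five of them would form a minimal partition of $B$ and would cover $B$ up to a null set. This is impossible, as $B\setminus\Om$ has positive area.
\end{proof}

\subsection*{Open Problem} Our argument uses the quadratic nature of the energy in \eqref{ground} and in Lemma \ref{twopoint}. We do not know for which $p\ne2$ five equal sectors form a minimal partition of the disk for the first eigenvalue of the $p$-Laplacian.

\end{document}
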